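\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\pb}{\bar p}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\br}{\langle t\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf On the ultraviolet limit of the Lukyanov integral\\[2mm] and the DOZZ formula}

\vspace{8mm}
{\bf Abstract}

\vspace{4mm}
\parbox{13cm}{\small Lukyanov's conjecture expresses the one-point function of the exponential field in the Sinh-Gordon model on a circle of length $R$ as the large-$N$ limit of a ratio of $N$-fold integrals. We prove that, as $R\to0$, this limit is given up to a relative error $O(R^c)$ by the DOZZ structure constant of Liouville theory divided by an explicit norm. We prove the same formula for the one-point function defined by the path integral. Hence the conjecture holds to all orders in $1/\ln R$, at every subcritical coupling and for every admissible exponent, with the predicted mass and normalisation. The main tool is an exact solution of the twisted linearised Thermodynamic Bethe Ansatz equation in terms of products of solutions of the generalised Mathieu equation.}
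\end{center}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Lukyanov's conjecture and Liouville theory}

The Sinh-Gordon model on a cylinder of circumference $R$ has two descriptions. The first is the path integral with action $\int\{\frac1{16\pi}(\nabla\varphi)^2+2\mu\cosh b\varphi\}$. Guillarmou, Gunaratnam and Vargas \cite{GGV} constructed it for $0<b<1$, together with the one-point functions $\langle e^{a\varphi}\rangle_R$, which are non-trivial for $2|a|<b+b^{-1}$.

The second starts from the S-matrix of a particle of mass $m$. It is invariant under $b\mapsto b^{-1}$, so we take $0<b\le1$ and set
\[
q=b+b^{-1},\qquad p=b/q,\qquad \pb=1-p,\qquad \eta=\tfrac\pi2-\pi p,\qquad r=mR .
\]
We write $f^{[y]}(\theta)=f(\theta+iy)$, $f^\pm=f^{[\pm\pi/2]}$, and
\[
S(\theta)=\frac1{2\pi\cosh\theta},\qquad \Phi_\alpha=e^{-i\pi\alpha}S^{[\eta]}+e^{i\pi\alpha}S^{[-\eta]} .
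\]
In the conventions of \cite{Luk}, the Thermodynamic Bethe Ansatz (TBA) equation and the Baxter function \cite{Luk,ZTBA} read
\begin{equation}\label{TBA}
\varepsilon=r\cosh\theta-\Phi_0*\mathcal L,\qquad \mathcal L=\ln(1+e^{-\varepsilon}),\qquad \ln Q=-\frac{r\cosh\theta}{2\sin\pi p}+S*\mathcal L .
\end{equation}
The Lukyanov integral and its renormalised limit are
\begin{gather}
\mathfrak z_N(a)=\int_{\R^N}\prod_{j<k}\sinh\frac{\theta_j-\theta_k}{p}\,\sinh\frac{\theta_j-\theta_k}{\pb}\ \prod_{j=1}^NQ^2(\theta_j)\,e^{2aq\theta_j}\,\dd\theta_j ,\nonumber\\
F_r(a)=\lim_{N\to\infty,\ N\text{ odd}}\bigg(\frac{N\,\Gamma(\frac p2)\Gamma(\frac\pb2)\sin\pi p}{\sqrt\pi\,r}\bigg)^{-2a^2}\,\frac{\mathfrak z_N(a)}{\mathfrak z_N(0)} .\label{defF}
\end{gather}
Guided by the separation of variables, Lukyanov \cite{Luk} conjectured that the two descriptions agree:
\begin{equation}\label{conj}
\langle e^{a\varphi}\rangle_R=\mathcal G_a\,F_{mR}(a).
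\end{equation}
Here $m$ and $\mu$ are related by Al.~Zamolodchikov's formula \cite{Zmass}. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, it reads
\begin{equation}\label{mass}
\pi\mu\,\gamma(b^2)=b^{-4}\,\mathfrak m^{2bq},\qquad \mathfrak m=\frac{m\,\Gamma(\frac\pb2)\Gamma(1+\frac p2)}{4\sqrt\pi}.
\end{equation}
The constant $\mathcal G_a$ is the infinite volume expectation value predicted in \cite{LZ,FLZZ},
\begin{equation}\label{defG}
\mathcal G_a=\mathfrak m^{-2a^2}\exp\int_0^\infty\frac{\dd\tau}\tau\bigg[2a^2e^{-2\tau}-\frac{\sinh^2(2ab\tau)}{2\sinh(b^2\tau)\sinh\tau\cosh(bq\tau)}\bigg].
\end{equation}

The large-$N$ analysis of such integrals began with Borot, Guionnet and Kozlowski \cite{BGK}. Dworaczek Guera and Kozlowski \cite{DK} constructed the equilibrium measure of $\mathfrak z_N$ and used it to support the exponent $2a^2$. Wang \cite{Wang} has recently proved that the limit \eqref{defF} exists and is a ratio of Fredholm determinants. These works do not compare the limit with the field theory. Such a comparison is raised in \cite{GGV} as an open problem.

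A sharp comparison is possible when $R\to0$. The zero mode of the field then moves between two distant exponential walls, each described by Liouville theory. From this picture A.~and Al.~Zamolodchikov \cite{ZZ} predicted the ground state energy; see also \cite{Tes}. Lukyanov \cite[Section 4]{Luk} predicted that the one-point function becomes proportional to the DOZZ structure constant \cite{DO,ZZ}. He left the $R$-dependent normalisation undetermined and tested the prediction semi-classically. Negro and Smirnov \cite{NS} asked for the same test of their formula for ratios of one-point functions, and it was carried out numerically in \cite{Neg,BS}. A related sine-Gordon question is studied in \cite{HR}. We are not aware of a proof for either side of \eqref{conj}. This work proves the prediction for both sides and determines the normalisation.

Subsection \ref{SecRes} states the results. Section \ref{SecDet} puts the limit \eqref{defF} in a form suited to small $r$. Section \ref{SecODE} solves the problem attached to one wall. Section \ref{SecUV} joins two such solutions and obtains the asymptotics of $F_r$. Section \ref{SecPI}, which is independent of Sections \ref{SecDet}--\ref{SecUV}, treats the path integral.

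\subsection{The main results}\label{SecRes}

Let $\Upsilon$ be the entire function given for $0<\Re z<q$ by
\begin{equation}\label{defUps}
\ln\Upsilon(z)=\int_0^\infty\frac{\dd\tau}\tau\bigg[(\tfrac q2-z)^2e^{-2b\tau}-\frac{\sinh^2((\frac q2-z)b\tau)}{\sinh(b^2\tau)\sinh\tau}\bigg].
\end{equation}
It obeys $\Upsilon(q-z)=\Upsilon(z)$ and $\Upsilon(z+b)=\gamma(bz)b^{1-2bz}\Upsilon(z)$. The DOZZ constant with charges $\frac q2+iP$, $a$, $\frac q2-iP$ and cosmological constant \eqref{mass} is
\[
\mathcal C(a,P)=\Big(\frac{\mathfrak m}b\Big)^{-2aq}\,\frac{\Upsilon'(0)\,\Upsilon(2a)\,\Upsilon(2iP)\,\Upsilon(-2iP)}{\Upsilon(a)^2\,\Upsilon(a+2iP)\,\Upsilon(a-2iP)} .
\]
Put $\varrho=\mathfrak mR/2\pi$, a constant multiple of $r$, and
\begin{equation}\label{defTheta}
\Theta_r(P)=\Im\ln\big[\Gamma(1+2ibP)\Gamma(1+2iP/b)\big]-2qP\ln\varrho+\frac{4P}b\ln b .
\end{equation}
For small $r$, let $P_r\sim\pi/(4q\ln\frac1r)$ be the smallest positive solution of $\Theta_r(P)=\pi/2$. This is the reflection quantisation condition of \cite{ZZ}. Finally, set
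\[
\Lambda_r(a)=\Big(\frac{2\pi}R\Big)^{2a(q-a)}\frac{\mathcal C(a,P_r)}{\mathcal G_a}.
\]
We shall see that $\Lambda_r$ depends on $m,R$ only through $r$, that it extends holomorphically and without zeros to $0<\Re a<q$, and that $F_r$ extends to an entire function.

\begin{theorem}\label{Th1}
Let $0<b\le1$. For every compact subset of the strip $0<\Re a<q$ there is $c>0$ such that, uniformly on it,
\[
F_r(a)=\frac{\Lambda_r(a)}{4\,\Theta_r'(P_r)}\,\big(1+O(r^c)\big),\qquad r\to0 .
\]
\end{theorem}

\begin{theorem}\label{Th2}
Let $0<b<1$, $0<a<q/2$, $\mu>0$, and define $m$ by \eqref{mass}. There is $c>0$ such that, as $R\to0$,
\begin{equation}\label{PIasy}
\langle e^{a\varphi}\rangle_R=\Big(\frac{2\pi}R\Big)^{2a(q-a)}\frac{\mathcal C(a,P_r)}{4\,\Theta_r'(P_r)}\,\big(1+O(R^c)\big).
\end{equation}
Consequently $\langle e^{a\varphi}\rangle_R=\mathcal G_aF_{mR}(a)\,(1+O(R^c))$.
\end{theorem}

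Both sides of \eqref{conj} are even in $a$, so all admissible exponents are covered. To leading order, their common value is
\[
\frac{\pi^2}{32\,q^3\ln^3(1/r)}\,\Big(\frac{2\pi}R\Big)^{2a(q-a)}\Big(\frac{\mathfrak m}b\Big)^{-2aq}\,\frac{\Upsilon'(0)^3\,\Upsilon(2a)}{\Upsilon(a)^4},
\]
and the theorems match every further power of $1/\ln r$. This precision fixes both constants in the conjecture.

\begin{cor}\label{Cor}
Let $b,a,\mu$ be as in Theorem \ref{Th2}. Suppose that $\langle e^{a\varphi}\rangle_R=\mathcal G'F_{m'R}(a)\,(1+o(1/\ln R))$ as $R\to0$, for some constants $\mathcal G',m'>0$. Then $m'$ is the mass defined by \eqref{mass}, and $\mathcal G'=\mathcal G_a$.
\end{cor}

We do not prove \eqref{conj} at fixed $R$. Apart from classical analysis, Theorem \ref{Th1} relies only on the main theorem of the preprint \cite{Wang}, which enters once, in Subsection \ref{SecLink}. Formula \eqref{PIasy} relies on \cite{GGV,BGKRV,KRV}. These inputs are stated where they are used.

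Throughout, $c$ and $C$ are positive constants that may change from line to line and do not depend on $r$ when $r$ is small.

\section{A Fredholm determinant for the large-$N$ limit}\label{SecDet}

\subsection{The Baxter function and two Cauchy formulae}

Set $Y=e^{-\varepsilon}$ and $n=Y/(1+Y)$. The function $y=r\cosh\theta-\varepsilon$ is the bounded fixed point of $y\mapsto\Phi_0*\ln(1+e^{y-r\cosh\theta})$, see \cite{FKS}. Since $\Phi_0$ is positive with unit mass, this map is a contraction of ratio $e^{-r}$ on $\{0\le y\le-\ln(1-e^{-r})\}$. Thus $y$ is even, continuous in $p$, continuously differentiable in $r$, and bounded and holomorphic in a strip around $\R$. Iterating from $y=0$ shows that $\mathcal L$ is convex in $r$.

It follows from \eqref{TBA} that $Q$ is holomorphic and has no zeros in a strip slightly wider than $\mathcal S=\{|\Im\theta|\le\pi/2\}$, and that
\begin{equation}\label{Wr}
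Q^{[\eta]}Q^{[-\eta]}=Y,\qquad Q^+Q^--Q^{[\eta]}Q^{[-\eta]}=1 .
\end{equation}
A twisted linearisation of this Wronskian relation will be central:
\begin{equation}\label{LWr}
Q^-W^+-Q^+W^-=e^{-i\pi\beta}Q^{[-\eta]}W^{[\eta]}-e^{i\pi\beta}Q^{[\eta]}W^{[-\eta]} .
\end{equation}
In terms of $G=W/Q$ it reads
\begin{equation}\label{LG}
G^+-G^-=nu,\qquad u=e^{-i\pi\beta}G^{[\eta]}-e^{i\pi\beta}G^{[-\eta]} .
\end{equation}
We call a function \emph{regular} on a closed set if it is continuous there and holomorphic inside. We put $\Sigma_\pm(\theta)=(\tanh\theta\pm1)/2\pi i$.

\begin{lemma}\label{LemCauchy}
Let $f$ consist of two bounded regular pieces, defined on the halves $\pm\Re\theta\ge0$ of $\mathcal S$. Assume that both extend regularly to $\mathcal S\cap\{|\Re\theta|\le1\}$ and differ there by at most $\epsilon\ge0$. Then, for $|\Im\theta|\le\eta$,
\begin{equation}\label{C1}
f=S*(f^++f^-)+O(\epsilon\,e^{-|\Re\theta|}).
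\end{equation}
If moreover $f$ has limits $f(\pm\infty)$, uniformly in $\Im\theta$, and $f^+-f^-\in L^1(\R)$, then
\begin{equation}\label{C2}
f=f(\mp\infty)+\Sigma_\pm*(f^+-f^-)+O\big(\epsilon\min(1,e^{\pm2\Re\theta})\big).
\end{equation}
\end{lemma}

\begin{proof}
Integrate $f(z)$ against $1/\sinh(z-\theta)$, respectively $\coth(z-\theta)\mp1$, along the boundaries of the two half-strips. The horizontal sides and the ends give the main terms. What remains is the integral of the jump of $f$ over $[-i\pi/2,i\pi/2]$. Deforming this segment, with fixed endpoints, to a path at a fixed distance from $\theta$ gives the stated bounds.
\end{proof}

\subsection{The shift relation and the zeros}

For a continuous integrable $\rho:\R\to\mathbb C$, let $D^\rho(\alpha)=\det(1-\mathcal K^\rho_\alpha)$ be the Fredholm series of
\[
\mathcal K_\alpha^\rho(\theta,\theta')=e^{-i\pi\alpha}S^{[\eta]}(\theta-\theta')\rho(\theta')+e^{i\pi\alpha}S^{[-\eta]}(\theta-\theta')\overline{\rho(\theta')} .
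\]
It is entire and $2$-periodic in $\alpha$. We abbreviate $D=D^n$. The corresponding kernel $\Phi_\alpha(\theta-\theta')n(\theta')$ was introduced in \cite{NS}. Since $\Phi_\alpha(-\theta)=\Phi_{-\alpha}(\theta)$, the function $D$ is even.

For fixed $\beta$, the identity $e^{\pm z}/\cosh z=1\pm\tanh z$ gives
\begin{equation}\label{defK}
K^\rho_\pm(\theta,\theta'):=e^{\pm(\theta-\theta')}\mathcal K^\rho_{\beta\pm p}(\theta,\theta')=e^{-i\pi\beta}\Sigma_\pm^{[\eta]}(\theta-\theta')\rho(\theta')-e^{i\pi\beta}\Sigma_\pm^{[-\eta]}(\theta-\theta')\overline{\rho(\theta')} .
\end{equation}

\begin{lemma}\label{LemShift}
Let $D^\rho(\beta-p)\ne0$. If a bounded function $u$ and constants $u_\pm$ satisfy $u=u_++K^\rho_-u=u_-+K_+^\rho u$, then
\[
u_+\,D^\rho(\beta+p)=u_-\,D^\rho(\beta-p).
\]
\end{lemma}

\begin{proof}
Conjugation does not change a Fredholm series, so $D^\rho(\beta\pm p)=\det(1-K_\pm^\rho)$. The kernel $K^\rho_+-K^\rho_-$ is a function $g(\theta')$ of its second variable only. Hence the ratio of the two determinants is $1-\int g\,(1-K_-^\rho)^{-1}1$. It remains to note that $u=u_+(1-K^\rho_-)^{-1}1$ and $u_-=u_+-\int gu$.
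\end{proof}

For $\rho=n$, this is the functional equation of \cite[Eq.~(4.3)]{NS}.

We also need a coercivity bound. Let $\mathsf K$ be a convolution operator on $L^2(\R)$ with bounded symbol $\widehat{\mathsf K}$. Suppose that $\Re[\varpi(1-\widehat{\mathsf K})]\ge0$ for some $\varpi$ with $\Re\varpi>0$. Writing $1-z\sqrt n\,\mathsf K\sqrt n=(1-zn)+z\sqrt n(1-\mathsf K)\sqrt n$, we get for $z\in[0,1]$
\begin{equation}\label{coer}
\big\|(1-z\sqrt n\,\mathsf K\sqrt n)f\big\|_2\ \ge\ \frac{\Re\varpi}{|\varpi|}\,(1-\sup n)\,\|f\|_2 .
\end{equation}

\begin{lemma}\label{LemZeros}
$D$ is positive on $\R$ and has no zeros in the strip $0<\Re\alpha<2$. In this strip, the branch of $\ln D$ that is real on the real axis satisfies $|\Im\ln D(\alpha)|\le Ce^{\pi|\Im\alpha|}\int n$.
\end{lemma}

\begin{proof}
With $\widehat f(\nu)=\int f(\theta)e^{-i\nu\theta}\dd\theta$, one has $\widehat\Phi_\alpha(\nu)=\cosh(\eta\nu+i\pi\alpha)/\cosh\frac{\pi\nu}2$. Therefore
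\begin{equation}\label{symbol}
1-\widehat\Phi_\alpha(\nu)=\frac{2\sinh\frac\pi2(\pb\nu+i\alpha)\,\sinh\frac\pi2(p\nu-i\alpha)}{\cosh\frac{\pi\nu}2}.
\end{equation}
The function $x\mapsto\arg\sinh(x+\frac{i\pi}2\Re\alpha)$ is monotone, with total variation $\pi|1-\Re\alpha|<\pi$. The argument of \eqref{symbol} is the difference of its values at two increasing affine functions of $\nu$. It thus has oscillation at most $\pi|1-\Re\alpha|$, and it tends to $0$ at infinity. So \eqref{coer} applies, and $T=\sqrt n\,\Phi_\alpha\sqrt n$ has no eigenvalue in $[1,\infty)$. The same is true at $\alpha=0$, where $\|T\|<1$.

By Fourier inversion $T$ is an integral of rank one operators, whence $\|T\|_1\le\frac1{2\pi}\int n\int|\widehat\Phi_\alpha|\le Ce^{\pi|\Im\alpha|}\int n$. The function $-\int_0^1\operatorname{tr}[T(1-zT)^{-1}]\,\dd z$ is a holomorphic logarithm of $D$, real for real $\alpha$. It is the sum of the principal logarithms of $1-\tau$ over the eigenvalues $\tau$ of $T$. The bound follows from $|\arg(1-\tau)|\le\pi|\tau|$ and Weyl's inequality.
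\end{proof}

\subsection{Identification of the limit}\label{SecLink}

Let $\phi=\pi p$, $H=2S*\mathcal L$, and
\begin{multline*}
\ln\mathcal A(\theta)=ir\sinh(\theta+\tfrac{i\phi}2)-H(\theta+\tfrac{i\phi}2)\\
+\int_\R\frac{\dd v}{2\pi i}\,H(v)\Big[2\coth(v-\theta-\tfrac{i\phi}2)-\coth(v-\theta+\tfrac{i\phi}2)-\coth(v-\theta-\tfrac{3i\phi}2)\Big].
\end{multline*}
In our notation, Theorem 2.1 and Corollary 2.2 of \cite{Wang} say the following: $D^{\mathcal A}$ is positive on $\R$, and for real $a$ the limit \eqref{defF} exists and equals $D^{\mathcal A}(2a/q)/D^{\mathcal A}(0)$. Our analysis needs a positive weight, so we first replace $\mathcal A$ by $n$.

\begin{prop}\label{PropLink}
$F_r(a)=D(2a/q)/D(0)$.
\end{prop}

\begin{proof}
Define a zero-free regular function on $\mathcal S$ by
\[
\ln E_0(\theta)=-\frac{r\cos\frac\phi2}{\sin\phi}\cosh\theta+\int_\R\frac{\dd\nu}{2\pi}\,e^{i\nu\theta}\,\frac{\sinh\frac{\pi\pb\nu}2}{\sinh\frac{\pi\nu}2}\,\widehat H(\nu).
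\]
For $0<y<\pi$, the kernel $\coth(v-\theta-iy)/2\pi i$ has symbol $e^{-\nu y}/(1-e^{-\pi\nu})$ away from $\nu=0$. Comparing Fourier transforms gives, on $\R$,
\begin{equation}\label{E0}
\mathcal A=\frac{E_0}{E_0^{[\phi]}},\qquad\overline{\mathcal A}=\frac{E_0}{E_0^{[-\phi]}},\qquad\frac{E_0^+}{E_0^-}=\bigg(\frac{Q^{[\pi\pb/2]}}{Q^{[-\pi\pb/2]}}\bigg)^2 .
\end{equation}

Take $\beta\in\R\setminus\mathbb Z$. Let $u$ be the bounded solution of $u=-2i\sin\pi\beta+K^n_-u$, and put $G=1+\Sigma_-*(nu)$. Then \eqref{LG} holds, $G(+\infty)=1$, and Lemma \ref{LemShift} gives $D(\beta+p)/D(\beta-p)=G(-\infty)$.

Set $W=QG$. Solving \eqref{Wr} and \eqref{LWr} for $Q^\pm$ and $W^\pm$ extends $Q$ and $W$ holomorphically, in steps of $\phi$, to $|\Im\theta|<\pi$; one only divides by values of $Q$ in $\mathcal S$. The same induction shows that $Q\exp(r\cosh\theta/2\sin\phi)\to1$ and $W/Q\to G(\pm\infty)$ as $\Re\theta\to\pm\infty$ in closed substrips, because $Y\to0$ for $|\Im\theta|<\pi/2$. Now let
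\[
E=e^{i\pi\beta/2}\,W^{[\phi/2]}Q^{[-\phi/2]}-e^{-i\pi\beta/2}\,W^{[-\phi/2]}Q^{[\phi/2]},\qquad f=E/E_0 .
\]
The function $f$ is regular on $\mathcal S$, with limits $f(\pm\infty)=2i\sin(\pi\beta/2)\,G(\pm\infty)$.

For $j=-1,0,1$ and a formal parameter $h$, consider
\[
x_j=\big(Q+h\,e^{i\pi\beta(j-1/2)}W\big)^{[j\phi+\pi\pb/2]},\qquad y_j=\big(Q-h\,e^{i\pi\beta(j+1/2)}W\big)^{[j\phi-\pi\pb/2]} .
\]
Equations \eqref{Wr} and \eqref{LWr} say that $x_{j+1}y_j-x_jy_{j+1}=1+O(h^2)$. Hence $(x_1+x_{-1})/x_0=(y_1+y_{-1})/y_0+O(h^2)$. The coefficient of $h$ in this identity is
\[
\frac{E^+-e^{-i\pi\beta}E^{[\eta]}}{(Q^{[\pi\pb/2]})^2}=\frac{E^--e^{i\pi\beta}E^{[-\eta]}}{(Q^{[-\pi\pb/2]})^2}.
\]
By \eqref{E0} it becomes $f^+-f^-=e^{-i\pi\beta}(\mathcal Af)^{[\eta]}-e^{i\pi\beta}(\overline{\mathcal A}f)^{[-\eta]}$, where $\mathcal A$ and $\overline{\mathcal A}$ are continued through \eqref{E0}. They decay doubly exponentially in $0\le\Im\theta\le\eta$ and $-\eta\le\Im\theta\le0$ respectively. We may therefore apply \eqref{C2} with $\epsilon=0$ and move both contours back to $\R$. The result is $f=f(\mp\infty)+K_\pm^{\mathcal A}f$.

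Lemma \ref{LemShift} now gives $D^{\mathcal A}(\beta+p)/D^{\mathcal A}(\beta-p)=G(-\infty)$. So the continuous function $D^{\mathcal A}/D$ on $\R$ has the periods $2$ and $2p$, and it is constant when $p$ is irrational. Both Fredholm series are continuous in $p\in(0,\frac12]$, by Hadamard's inequality and dominated convergence. This covers rational $p$.
\end{proof}

\section{The generalised Mathieu equation}\label{SecODE}

\subsection{Functional relations}

For $0\le k\le k_0$, with $k_0$ small, consider
\begin{equation}\label{ODE}
\psi''(x)=\big(e^{2\theta}U(x)-k^2\big)\psi(x),\qquad U(x)=e^{2px}+e^{-2\pb x}.
\end{equation}
Al.~Zamolodchikov \cite{ZMat} observed that a Wronskian of this equation solves \eqref{Wr}; see also \cite{FG}. This is an instance of the ODE/IM correspondence of Dorey and Tateo \cite{DT}. We shall see that the first variation of this Wronskian under a perturbation $e^{sx}$ of the potential solves \eqref{LWr}. The twist appears because $e^{sx}$ respects the symmetries of \eqref{ODE} only up to a phase.

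In the variable $y=\theta+px$, the equation depends on $\theta$ only through $e^{2\theta/p}$. With $z=e^y/p$ and $\psi=z^{-1/2}g$, it becomes $g_{zz}=(1+O(z^{-2}))g$. By the Liouville--Green theorem \cite[Chapter 6]{Olv}, there is a solution $\psi_+(x,\theta)$, entire in $y$, $e^{2\theta/p}$ and $k$, such that
\begin{equation}\label{recessive}
\psi_+\sim(2e^y)^{-1/2}\exp(-e^y/p),\qquad\Re y\to+\infty,\quad|\Im y|\le\pi/2 .
\end{equation}
This relation can be differentiated. In the same region, the product of $\psi_+$ with any solution is $O(e^{-y})$. Define $\psi_-$ in the same way, with $y=\theta-\pb x$ and $\pb$ in place of $p$. By construction,
\begin{equation}\label{Sym}
\psi_+(x,\theta\pm\tfrac{i\pi}2)=\psi_+(x\pm i\pi,\theta\pm i\eta),\qquad\psi_-(x,\theta\mp\tfrac{i\pi}2)=\psi_-(x\pm i\pi,\theta\pm i\eta).
\end{equation}
Write $[f,g]=fg'-f'g$. For $\theta\in\mathcal S$ and $0<\Re t<1$, set
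\[
\sQ(\theta)=[\psi_+,\psi_-],\qquad\sW_t(\theta)=\frac{2e^\theta}{B(t)}\int_\R\psi_+\psi_-\,e^{(t-\pb)x}\,\dd x,
\]
where
\[
B(t)=\int_\R\frac{e^{(t-\pb)x}}{\sqrt U}\,\dd x=\frac{\Gamma(\frac t2)\Gamma(\frac{1-t}2)}{2\sqrt\pi}.
\]

\begin{prop}\label{PropFunc}
One has $\sQ^+\sQ^--\sQ^{[\eta]}\sQ^{[-\eta]}=1$, and the pair $(\sQ,\sW_t)$ satisfies \eqref{LWr} on $\R$ with $\beta=1+t$. Every zero of $\sQ$ in $\mathcal S$ is real and satisfies $e^\theta<k$.
\end{prop}

\begin{proof}
Let $\theta\in\R$. The functions $f_\pm=\psi_+(\cdot,\theta\pm\frac{i\pi}2)$ and $g_\pm=\psi_-(\cdot,\theta\pm\frac{i\pi}2)$ all solve the same equation. By \eqref{recessive} and \eqref{Sym},
\[
[f_+,f_-]=i,\qquad[g_+,g_-]=-i,\qquad[f_\pm,g_\pm]=\sQ^\pm,\qquad[f_\pm,g_\mp]=\sQ^{[\pm\eta]} .
\]
The first claim is the Pl\"ucker relation between these Wronskians. Next, every solution $f$ satisfies $[f,g_-]g_+-[f,g_+]g_-=[g_+,g_-]f$. Applying this to $f_-$ and $f_+$, multiplying by $f_+$ and $f_-$ respectively, and subtracting, we get
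\[
\sQ^-f_+g_++\sQ^+f_-g_-=\sQ^{[-\eta]}f_+g_-+\sQ^{[\eta]}f_-g_+ .
\]
Integrate against $e^{sx}$ with $s=t-\pb$. By \eqref{Sym} and a shift of contour,
\[
\int f_\pm g_\mp\,e^{sx}\dd x=e^{\mp i\pi s}\int(\psi_+\psi_-)(x,\theta\pm i\eta)\,e^{sx}\dd x .
\]
The shift is allowed because both variables $y$ stay in $|\Im y|\le\pi/2$. Since $\pi s+\eta=\pi t-\frac\pi2$, we obtain \eqref{LWr}.

On the boundary of $\mathcal S$ one has $|\sQ^\pm|^2=1+|\sQ^{[\eta]}|^2$. At an interior zero, $\psi_+$ decays at both ends, so $\int|\psi_+'|^2+e^{2\theta}\int U|\psi_+|^2=k^2\int|\psi_+|^2$. As $U>1$, the last claim follows.
\end{proof}

\subsection{Asymptotic behaviour}

Let
\[
\mathfrak c=\int_\R\big(e^{px}+e^{-\pb x}-\sqrt U\big)\dd x=\frac{\Gamma(-\frac p2)\Gamma(-\frac\pb2)}{4\sqrt\pi},\qquad\mathsf j(\theta)=e^{\mathfrak ce^\theta}\sQ(\theta).
\]
For $k>0$, define $A>0$, $\delta=O(k)$ and $\xi$ by
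\[
\pi qk\,A\,e^{i\delta}=\Gamma(1+\tfrac{ik}p)\Gamma(1+\tfrac{ik}\pb)(2p)^{ik/p}(2\pb)^{ik/\pb},\qquad\xi=q^2k\theta+\tfrac\pi2-\delta .
\]
With $\lambda=k/\pb$ and $w=1-t/\pb$, put
\begin{align}
X_t(\xi)&=A\Big[\cos\frac{\pi t}{2\pb}\cosh\pi\lambda\,\cos\xi-\sin\frac{\pi t}{2\pb}\sinh\pi\lambda\,\sin\xi\Big]=X_{-t}(-\xi),\label{defX}\\
Z(t)&=\frac{\pb^{-t/\pb}}\pi\cdot\frac{\Gamma(1+\frac t{2\pb})\,\Gamma(\frac w2)\,\Gamma(\frac w2+i\lambda)\,\Gamma(\frac w2-i\lambda)}{\Gamma(1+\frac t2)\,\Gamma(\frac{1-t}2)} .\label{defZ}
\end{align}
The symbol $\br$ stands for any bound of the form $Ce^{C|t|}$. By Stirling's formula, $Z(t)^{\pm1}$ and $1/B(t)$ are $O(\br)$ on closed substrips of $|\Re t|<\pb$.

\begin{prop}\label{PropAsy}
The function $\sW_t$ continues holomorphically to $|\Re t|<\pb$ and is regular in $\theta\in\mathcal S$. Fix $t_0<\pb$ and $M>0$. The following estimates are uniform in $|\Re t|\le t_0$, $0<k\le k_0$ and $\theta\in\mathcal S$. For $\Re\theta\ge-M$,
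\begin{equation}\label{plus}
\mathsf j=1+\frac{\Gamma(\frac p2)\Gamma(\frac\pb2)}{4\sqrt\pi}\Big(\frac{p\pb}6-k^2\Big)e^{-\theta}+O(e^{-2\theta}),\qquad e^{\mathfrak ce^\theta}\sW_t=1+O(\br e^{-\theta}).
\end{equation}
For $\Re\theta\le0$,
\begin{equation}\label{minus}
\sQ=A\cos\xi+O(e^{c\theta}),\qquad\sW_t=e^{t\theta/\pb}\big[Z(t)X_t(\xi)+O(\br e^{c\theta})\big].
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an identity on a half-line.} Consider $g''=(\kappa^2+v)g$ on $z\ge z_0\ge0$, where $v=O((1+z)^{-2})$, $\Re\kappa\ge0$, and $|\kappa|$ is bounded below. Let $e^{-\kappa z}m_1$ be the Jost solution, defined by
\[
m_1(z)=1+\int_z^\infty\frac{1-e^{-2\kappa(z'-z)}}{2\kappa}\,v(z')m_1(z')\,\dd z' .
\]
Then $m_1=1+O(1/\kappa)$ and $m_1'=O(1/(1+z))$. Let $e^{\kappa z}m_2$ be any solution. The analogous Volterra equation started at $z_0$ shows that $m_2$ is bounded. If $2\kappa\omega$ denotes the Wronskian of the two solutions, then $2\kappa m_1m_2=2\kappa\omega-(m_1m_2)'+2m_1'm_2$. For an integrable weight $h$, this gives
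\begin{equation}\label{Jost}
\int_{z_0}^\infty m_1m_2h=\omega\int_{z_0}^\infty h+\frac1{2\kappa}\Big[(m_1m_2h)(z_0)+\int_{z_0}^\infty\big(m_1m_2h'+2m_1'm_2h\big)\Big].
\end{equation}
The bracket converges as soon as $|h|+z|h'|=O(z^{-c})$.

\emph{Step 2: proof of \eqref{plus}.} Put $z=\int_0^x\sqrt U$, $\psi=U^{-1/4}g$ and $\kappa=e^\theta$. We obtain the equation of Step 1 on the whole line, with
\[
v=-k^2/U-U^{-3/4}\,\partial_x^2U^{-1/4},\qquad U\asymp(1+|z|)^2 .
\]
Let $m_\pm$ be its Jost functions at $\pm\infty$. By \eqref{recessive}, $\psi_+\psi_-=e^{-\mathfrak c\kappa}m_+m_-/(2\kappa\sqrt U)$ and $\mathsf j=\omega=1+\frac1{2\kappa}\int vm_+\dd z$. Integrating by parts and using $U''=2(p-\pb)U'+4p\pb U$, one finds $\int v\,\dd z=(p\pb/6-k^2)B(\pb)$. This proves the first estimate.

Next, $e^{\mathfrak c\kappa}\sW_t=B(t)^{-1}\int m_+m_-h\,\dd z$, where $h=e^{(t-\pb)x}/U$ and $\int h\,\dd z=B(t)$. Apply \eqref{Jost} to each half-line. The first terms add up to $\mathsf j$. For $|\Re t|\le t_0$ one has $|h|+|z\partial_zh|=O(\br|z|^{-c})$ at both ends, and $1/B$ is entire. This gives the continuation in $t$, the regularity in $\theta$, and the second estimate.

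\emph{Step 3: the solutions between the walls.} We may now assume that $-\Re\theta$ is large. Let $x_-=\Re\theta/\pb$ and $x_+=-\Re\theta/p$. On $[x_-,x_+]$, the potential $e^{2\theta}U$ decays exponentially with the distance to $\{x_-,x_+\}$. Since $|\sin kx|/k\le|x|$, Gronwall's lemma bounds the propagators from $x_\pm$ to any point between $x_\pm$ and $0$ by $C|\theta|$. They have determinant one, so all propagators within $[x_-,x_+]$ are $O(|\theta|^C)$, uniformly in $k$. The same holds if one term of $U$ is dropped.

Dropping $e^{-2\pb x}$, respectively $e^{2px}$, turns $\psi_+$ and $\psi_-$ into
\[
\psi_+^0=(\pi p)^{-1/2}K_{ik/p}(e^{\theta+px}/p),\qquad\psi^0_-=(\pi\pb)^{-1/2}K_{i\lambda}(\zeta),\qquad\zeta=e^{\theta-\pb x}/\pb .
\]
The Cauchy data of $\psi_\pm$ and $\psi_\pm^0$ at $x_\pm$ differ by $O(e^{2\theta})$, by analyticity in $e^{2\theta/p}$ and $e^{2\theta/\pb}$. The dropped term is $O(e^{2\theta})$ between $x_\pm$ and $0$. So, by Duhamel's formula, $\psi_\pm=\psi_\pm^0+O(e^{c\theta})$ there, and likewise for the derivatives. At $x=0$ we can use
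\[
2K_{i\lambda}(\zeta)=\sum_\pm\Gamma(\mp i\lambda)(\zeta/2)^{\pm i\lambda}+O(\zeta)
\]
and its analogue for $\psi_+^0$. The Wronskian of the resulting plane waves is $A\cos\xi$. This proves the first estimate in \eqref{minus}.

Now let
\[
\chi=\frac A2\sqrt{\frac\pi\pb}\,\sum_\pm e^{\pm i\xi}I_{\mp i\lambda}(\zeta).
\]
This function solves the same equation as $\psi_-^0$, and has the same leading plane waves at $x=0$ as $\psi_+^0$. Hence $\psi_+=\chi+O(e^{c\theta})$ on $[x_-,0]$, again with derivatives. The remainders of the Bessel series used here are uniform as $k\to0$: they are holomorphic at $k=0$, so it suffices to bound them on a small circle in $k$.

\emph{Step 4: the integral.} Let $s=t-\pb$, so that $\Re s\le t_0-\pb<0$. We compare the integrals of $\psi_+\psi_-e^{sx}/B(t)$ and $\chi\psi_-^0e^{sx}/B(t)$, and claim that they differ by $O(\br e^{c\theta}|e^{sx_-}|)$.

On $[x_-,0]$ this follows from Step 3. On $[0,\infty)$ both products are $O((|\theta|+x)^C)$, by Step 3 and, beyond $x_+$, by the bounds of Step 1. This suffices since $|e^{sx_-}|\ge e^{-c\Re\theta}$.

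On $(-\infty,x_-]$, put $z=|\zeta|$ and $\psi=z^{-1/2}g$. We are in the setting of Step 1, with
\[
z_0=1/\pb,\qquad\kappa=e^{i\Im\theta},\qquad h=z^{w-2},\qquad z^2v=-\tfrac14-\lambda^2+O(e^{2\theta}).
\]
The last term of $z^2v$ is absent for $\chi$ and $\psi_-^0$. Formula \eqref{Jost} continues both integrals in $t$, and $1/B(t)$ cancels the pole of $\int h$ at $t=0$. By the Volterra equations, the right-hand side of \eqref{Jost} is linear in the Cauchy data of $m_2$ and Lipschitz in $z^2v$ for the supremum norm. The claim follows.

It remains to compute the model integral. For $0<\Re w<1$ we rotate the $\zeta$-ray to the positive axis and use the classical formula
\[
\int_0^\infty\zeta^{w-1}I_\nu(\zeta)K_\nu(\zeta)\,\dd\zeta=\frac{\Gamma(\frac w2)\Gamma(\frac{1-w}2)\Gamma(\frac w2+\nu)}{4\sqrt\pi\,\Gamma(1+\nu-\frac w2)},\qquad\nu=\mp i\lambda .
\]
Here $\chi\psi_-^0=\frac A{2\pb}\sum_\pm e^{\pm i\xi}I_{\mp i\lambda}K_{i\lambda}$ and $e^{sx}=(\pb\zeta e^{-\theta})^w$. The reflection formula for $\Gamma$ then gives
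\[
\frac{2e^\theta}{B(t)}\int_\R\chi\psi_-^0e^{sx}\dd x=e^{t\theta/\pb}Z(t)X_t(\xi).
\]
This identity extends to $|\Re t|<\pb$ by analyticity, which completes the proof.
\end{proof}

By analytic continuation, Proposition \ref{PropFunc} holds for all $|\Re t|<\pb$.

\section{Small-$r$ behaviour of the Lukyanov integral}\label{SecUV}

In this section $P=P_r$ and $k=2P/q$, so that $\lambda=2bP$. We define $\ell=\ln\frac1r+O(1)$ by
\[
e^{-\ell}=2\pb\varrho=\frac{r\,p\pb\,\Gamma(\frac p2)\Gamma(\frac\pb2)}{8\pi^{3/2}}=\frac r{4\mathfrak c\sin\pi p}.
\]
Then $\Theta_r(P)=\delta+q^2k\ell$. The quantisation condition thus says exactly that
\begin{equation}\label{match}
\xi(\theta-\ell)=2qP\theta ,
\end{equation}
which is an odd function of $\theta$. This is what allows us to join a solution of Section \ref{SecODE} to its mirror image.

\subsection{The solution of the TBA equation}

Let $\wt Q(\theta)=\sQ(\pm\theta-\ell)$ for $\pm\Re\theta\ge0$. Set $\wt Y=\wt Q^{[\eta]}\wt Q^{[-\eta]}$ and $\wt n=\wt Y/(1+\wt Y)$.

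\begin{prop}\label{PropTBA}
Uniformly on $\R$,
\begin{equation}\label{nbounds}
Y=\wt Y\big(1+O(e^{-c\ell})\big),\qquad1-n\ge c\ell^{-2},\qquad n\le C\exp(-ce^{|\theta|-\ell}).
\end{equation}
Moreover,
\begin{equation}\label{energy}
\frac{3r}{\pi^2}\int_\R\mathcal L\cosh\theta\,\dd\theta=1-24P^2+O(r^c),\qquad F_r(b)=\frac{64\pi qP^2\sin\pi p}{r^2\,\Theta_r'(P)}\big(1+O(r^c)\big).
\end{equation}
\end{prop}

The first formula in \eqref{energy} is the prediction of \cite{ZZ} for the effective central charge.

\begin{proof}
We first note that
\begin{equation}\label{jsize}
|\mathsf j(\theta)|\asymp1+\max(0,-\Re\theta)\qquad\text{for }\theta\in\mathcal S,\ \Re\theta\ge-\ell-1 .
\end{equation}
For $\Re\theta\le-M$ with $M$ large, this follows from \eqref{minus} and \eqref{match}, since $A\asymp1/k$ and $\cos\xi=\sin(\delta-q^2k\theta)$. For $\Re\theta\ge-M$ and small $k\ge0$, there are no zeros by Proposition \ref{PropFunc}, and we use \eqref{plus} and compactness.

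Let $f(\theta)=\ln\mathsf j(\pm\theta-\ell)$ for $\pm\Re\theta\ge0$, with the branch that is real on $\R$. By \eqref{minus} and \eqref{match}, the two pieces differ by $O(e^{-c\ell})$ on $|\Re\theta|\le1$. Also,
\[
f^++f^-=\ln(1+\wt Y),\qquad f^{[\eta]}+f^{[-\eta]}=\ln\wt Y+\tfrac r2e^{|\theta|}.
\]
So \eqref{C1} shows that $-\ln\wt Y$ solves the TBA equation up to an error bounded by $\epsilon=Ce^{-c\ell}$. In other words, the bounded function $d=\ln(Y/\wt Y)$ satisfies
\[
\big|d-\Phi_0*\ln\big(1+\wt n(e^d-1)\big)\big|\le\epsilon .
\]
By \eqref{jsize}, $\wt n\le n_0=1-c\ell^{-2}$. If $d_+=\sup d$ is positive, then $e^{d_+-\epsilon}\le1-n_0+n_0e^{d_+}$, so $e^{d_+}\le(1-n_0)/(e^{-\epsilon}-n_0)$. If $d_-=\inf d$ is negative, then similarly $e^{d_-}\ge(1-n_0)/(e^\epsilon-n_0)$. Hence $d=O(\ell^2\epsilon)$, and \eqref{nbounds} follows from \eqref{jsize}.

Put $J(r)=\int\mathcal L\cosh\theta\,\dd\theta$. Multiply \eqref{C1} by $e^\theta$, let $\theta\to+\infty$, and use \eqref{plus}. This gives
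\[
J=J_0+O(r^{c-1}),\qquad J_0=\frac{\pi^2}{3r}(1-24P_r^2),
\]
which is the first formula in \eqref{energy}. Since $J$ is convex and $J_0''=O(r^{-3})$, difference quotients with step $r^{1+c/2}$ yield $J'=J_0'+O(r^{c/2-2})$.

Finally take $\beta=p$. Differentiating \eqref{TBA} shows that $u=e^{-\theta}(\partial_r+r^{-1}\partial_\theta)\varepsilon$ solves $u=1+K_-^nu$, and that $\int nu=-(rJ)'/r$. By Lemma \ref{LemShift} and Proposition \ref{PropLink},
\[
F_r(b)=\frac{D(2p)}{D(0)}=1-\frac{2\sin\pi p}{\pi r}(rJ)' .
\]
As $r\partial_rP_r=2qP/\Theta_r'(P)$ and $P^2/\Theta_r'(P)\asymp\ell^{-3}$, the second formula follows.
\end{proof}

\subsection{Asymptotics of the shift relation}

\begin{prop}\label{PropShift}
Uniformly for $\Re t$ in a compact subset of $(0,\pb)$,
\[
\frac{D(1+t-p)}{D(1+t+p)}=e^{2t\ell/\pb}\,\frac{Z(-t)}{Z(t)}\,\Big(1+O\big(\br e^{-c\ell}\big)\Big).
\]
\end{prop}

\begin{proof}
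Let $\beta=1+t$ and $\sigma=\Re t/\pb\in(0,1)$. We write $\epsilon$ for any bound of the form $\br e^{-c\ell}$. Define
\[
\wt G(\theta)=\frac{e^{\pm t\ell/\pb}}{Z(\pm t)}\cdot\frac{\sW_{\pm t}(\pm\theta-\ell)}{\sQ(\pm\theta-\ell)},\qquad\pm\Re\theta\ge0,
\]
and $\wt u=e^{-i\pi\beta}\wt G^{[\eta]}-e^{i\pi\beta}\wt G^{[-\eta]}$. Equation \eqref{LG} is invariant under $(\theta,\beta)\mapsto(-\theta,2-\beta)$. So Proposition \ref{PropFunc} gives $\wt G^+-\wt G^-=\wt n\wt u$ on both half-lines. By \eqref{minus}, \eqref{match} and the symmetry \eqref{defX}, the two pieces of $\wt G$ differ by $O(\epsilon)$ on $|\Re\theta|\le1$. By \eqref{plus}, the limits of $\wt u$ at $\pm\infty$ are
\[
\wt u_\pm=-2i\sin(\pi\beta)\,e^{\pm t\ell/\pb}/Z(\pm t).
\]
Let $\mathsf K(\theta)=e^\theta\Phi_{\beta+p}(\theta)$, which is $O(\br\min(1,e^{2\theta}))$. Formulae \eqref{C2} and \eqref{defK} yield
\begin{equation}\label{approx}
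\wt u=\wt u_-+\mathsf K*(\wt n\wt u)+O\big(\epsilon\min(1,e^{2\theta})\big).
\end{equation}

Let $u$ be the bounded solution of $u=\wt u_-+\mathsf K*(nu)$, which exists by Lemma \ref{LemZeros}. We compare $u$ and $\wt u$ in the norm $\|f\|_*=\|\sqrt n\,e^{-\sigma\theta}f\|_2$. Proposition \ref{PropAsy}, \eqref{nbounds} and \eqref{jsize} give $\|\wt u\|_*\le\ell^C\br$. Since $|n-\wt n|\le Ce^{-c\ell}n$ and $e^{-\sigma\theta}\mathsf K\in L^1$, the difference $d=u-\wt u$ satisfies
\begin{equation}\label{resid}
\|d-\mathsf K*(nd)\|_*=O(\epsilon).
\end{equation}

To invert this, let $\mathsf K_t=e^{-t\theta/\pb}\mathsf K$. Continuing \eqref{symbol} to $\nu+i(1-t/\pb)$, we find
\[
1-\widehat{\mathsf K}_t(\nu)=\frac2{1+\coth(\frac{\pi\pb\nu}2)\tanh(v-\frac{i\pi\sigma}2)},\qquad v=v_0+\frac{\pi p\nu}2,\quad v_0=\frac{\pi\Im t}{2\pb}.
\]
Now $\tanh(v-\frac{i\pi\sigma}2)$ is a positive multiple of $\sinh2v-i\sin\pi\sigma$. With $\varpi=\sin\pi\sigma+i\sinh2v_0$, the real part of $\overline\varpi\tanh(v-\frac{i\pi\sigma}2)$ therefore has the sign of $\nu$. It follows that $\Re[\varpi(1-\widehat{\mathsf K}_t)]\ge0$. So \eqref{coer}, \eqref{nbounds} and \eqref{resid} give $\|d\|_*=O(\epsilon)$.

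Set $u_+=\wt u_-+\mathsf K(+\infty)\int nu$. By Lemma \ref{LemShift}, $D(\beta-p)/D(\beta+p)=u_+/\wt u_-$. Let $\theta\to+\infty$ in \eqref{approx}, and use the Cauchy--Schwarz inequality with $\|\sqrt ne^{\sigma\theta}\|_2\le Ce^{\sigma\ell}$. This gives $u_+-\wt u_+=O(\epsilon e^{\sigma\ell})$. Since $|\wt u_+|\ge e^{\sigma\ell}/\br$, the proof is complete.
\end{proof}

The DOZZ expression satisfies the same relation exactly.

\begin{lemma}\label{LemDOZZ}
The function $\ln\Lambda_r$ is holomorphic in $0<\Re a<q$, real on the real axis, invariant under $a\mapsto q-a$, and $O(\ell(1+|a|)^C)$ on closed substrips. With $t=\pb(2ab-1)$, that is $2a/q=1+t-p$,
\begin{equation}\label{Lshift}
\frac{\Lambda_r(a)}{\Lambda_r(a+b)}=e^{2t\ell/\pb}\frac{Z(-t)}{Z(t)},\qquad\Lambda_r(b)=\frac{256\pi qP^2\sin\pi p}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Combining \eqref{defG} with \eqref{defUps} at $z=2a$ gives
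\begin{multline}\label{Lint}
\Lambda_r(a)=\frac{(b^2/\varrho)^{2a(q-a)}\,b^{-q^2/4}\,\Upsilon'(0)\,|\Upsilon(2iP)|^2}{\Upsilon(a)^2\,\Upsilon(a+2iP)\,\Upsilon(a-2iP)}\\
\times\exp\int_0^\infty\frac{\dd\tau}\tau\bigg[\Big(\frac{q^2}4-2a(q-a)\Big)e^{-2\tau}+\frac{\cosh(bq\tau)-\cosh^2(b(q-2a)\tau)}{2\sinh(b^2\tau)\sinh\tau\cosh(bq\tau)}\bigg].
\end{multline}
The integral converges for $0<\Re a<q$, and the first assertions follow.

Let $x=ab$. The shift equation of $\Upsilon$ gives
\[
\frac{\mathcal C(a+b,P)}{\mathcal C(a,P)}=\mathfrak m^{-2-2b^2}\frac{\gamma(2x)\gamma(2x+b^2)}{\gamma(x)^2\gamma(x+i\lambda)\gamma(x-i\lambda)}.
\]
With $y=4x+2b^2$, the bracket in \eqref{defG} changes under $a\mapsto a+b$ by $ye^{-2\tau}-\sinh(y\tau)[\coth\tau-\tanh(bq\tau)]$. Malmst\'en's formula $\ln\Gamma(1+z)=\int_0^\infty[ze^{-u}+\frac{e^{-zu}-1}{e^u-1}]\frac{\dd u}u$ then yields
\[
\frac{\mathcal G_{a+b}}{\mathcal G_a}=\mathfrak m^{-y}\,(1-2x)\,\gamma(2x+b^2)\,\frac{\Gamma(1+\frac t2)\Gamma(\frac{1-t}2)}{\Gamma(1-\frac t2)\Gamma(\frac{1+t}2)} .
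\]
Using $\gamma(2x)=2^{4x-1}\gamma(x)\gamma(x+\frac12)$, we obtain the identity of meromorphic functions
\[
\frac{\Lambda_r(a+b)}{\Lambda_r(a)}=\frac{(2\varrho)^{4x-2}}{\gamma(x)\gamma(x+i\lambda)\gamma(x-i\lambda)}\cdot\frac{\Gamma(\frac12+x)\,\Gamma(1-\frac t2)\,\Gamma(\frac{1+t}2)}{\Gamma(\frac32-x)\,\Gamma(1+\frac t2)\,\Gamma(\frac{1-t}2)} .
\]
Since $w=2-2x$ in \eqref{defZ} and $e^{-\ell}=2\pb\varrho$, this is the first formula in \eqref{Lshift}. The second follows by letting $a\to0$, where $\Lambda_r(a)\sim2/a$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

For real $t$, an approximate shift relation does not determine $D$: it leaves small divisors, or a periodic ambiguity when $p$ is rational. We use large imaginary $t$ to remove both.

On the strip $0<\Re\alpha<2$, let $\Delta(\alpha)=\ln D(\alpha)-\ln\Lambda_r(q\alpha/2)$ and $h=\Im\Delta$. By Lemmas \ref{LemZeros} and \ref{LemDOZZ} and by \eqref{nbounds}, $h$ is harmonic and, on closed substrips,
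\begin{equation}\label{apriori}
|h(\alpha)|\le C\ell\,e^{\pi|\Im\alpha|}.
\end{equation}
Also $h(2-\alpha)=h(\alpha)=-h(\bar\alpha)$. Hence $h$ vanishes on the real axis and on $\Re\alpha=1$.

We need the following observation. Suppose that a harmonic function obeys \eqref{apriori} on a vertical strip of width $d<1$, and is $O(e^{-c\ell})$ on its two sides up to the height $c_1\ell$. Then it is $O(e^{-c'\ell})$ across the strip up to some height $c_2\ell$. To see this, choose $\pi<\omega<\pi/d$ and coordinates $(x,y)$ centred on the strip. The maximum principle bounds the function by
\[
Ce^{-c\ell}+C\ell\,e^{(\pi-\omega)c_1\ell}\cos(\omega x)\cosh(\omega y).
\]

Consider $g(t)=h(1+t+p)-h(1+t-p)$, which is odd in $t$ and vanishes for real $t$. By Proposition \ref{PropShift} and \eqref{Lshift}, $g(t)\in2\pi\mathbb Z+O(\br e^{-c\ell})$ when $|\Re t|$ lies in a compact subset of $(0,\pb)$. By continuity in $\Im t$, we get $g=O(e^{-c\ell})$ there for $|\Im t|\le c_1\ell$. The observation extends this bound to $|\Re t|\le\frac14$.

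In particular $h(1+p+iy)=\frac12g(iy)$ is exponentially small for $|y|\le c_2\ell$. A second use of the observation, on $1\le\Re\alpha\le1+p$, and the symmetry of $h$ show that $h=O(e^{-c\ell})$ on bounded parts of $|\Re\alpha-1|\le p$. Finitely many shifts by $2p$, controlled by $g$, extend this to any compact subset of $0<\Re\alpha<2$.

Hence $\Delta'=O(e^{-c\ell})$ on compact sets, and $\Delta(\alpha)=\Delta(2p)+O(e^{-c\ell})$. By Proposition \ref{PropLink},
\[
\frac{F_r(a)}{\Lambda_r(a)}=\frac{F_r(b)}{\Lambda_r(b)}\big(1+O(r^c)\big).
\]
By \eqref{energy} and \eqref{Lshift}, the right-hand side is $(1+O(r^c))/4\Theta_r'(P)$. \qed

\section{Small-$R$ behaviour of the path integral}\label{SecPI}

\subsection{The transfer operator and the Liouville eigenfunctions}

Let $0<b<1$ and $0<a<q/2$. We rescale the cylinder to circumference $2\pi$ and define $L=q\ln\frac1r+O(1)$ by $\mu(R/2\pi)^{2bq}=e^{-2bL}$.

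The free field is $\varphi=2(x_t+\phi_t(\sigma))$. Here $x_t$ is a two-sided Brownian motion. The field $\phi$ is an independent stationary Ornstein--Uhlenbeck process with covariance $\mathsf G(t,\sigma)=-\ln|1-e^{-|t|+i\sigma}|$. We write $X_t=(x_t,\phi_t)$, $\E_x$ for the expectation given $x_0=x$, and $\mathbb M=\int\dd x\,\E_x$. Under $\E^a_x$, the field $\phi$ is shifted by $2a\mathsf G$. The Hilbert space is $\mathcal H=L^2(\dd x\otimes\mathrm{Law}(\phi_0))$, with norm $\|\cdot\|$. We denote by $\|f(x)\|_s$ the $L^s$ norm in $\phi_0$ at fixed $x$. The chaos masses are
\[
M_\pm[I]=\int_{I\times[0,2\pi]}e^{\pm2bx_t}:\!e^{\pm2b\phi_t(\sigma)}\!:\,\dd t\,\dd\sigma .
\]
Under $\E_0$ they have a finite mean and finite negative moments of all orders.

Let $T$, $T_+$ and $T_0$ be the self-adjoint operators $f\mapsto\E[f(X_1)\,\mathsf w\,|X_0]$ with the respective weights
\[
\mathsf w=\exp\big(-e^{-2bL}(M_++M_-)\big),\qquad\mathsf w=e^{-M_+},\qquad\mathsf w=1,
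\]
taken on $I=[0,1]$. Let $\mathcal V$ and $\mathcal V_+$ be the forms $\int\dd x\,e^{2ax}\,\E_x^a[\overline{f(X_{-1})}g(X_1)\mathsf w]$ with the first two weights, taken on $I=[-1,1]$.

We use three known results.

\smallskip
\noindent(I) \cite[Theorems 1.1--1.3]{GGV}. The operator $T$ has discrete spectrum $\tau_0>\tau_1\ge\dots$. If $\psi$ is an eigenvector for $\tau_0$, then, after applying Girsanov's theorem to the insertion,
\begin{equation}\label{onept}
\langle e^{a\varphi}\rangle_R=\Big(\frac R{2\pi}\Big)^{2a^2}\frac{\mathcal V(\psi,\psi)}{\tau_0^2\,\|\psi\|^2}.
\end{equation}

\noindent(II) \cite[Theorem 1.2]{BGKRV}, which builds on \cite{GKRV}. For $\zeta<0$, let $\Psi_\zeta(X_0)=e^{\zeta x_0}\E[e^{-M_+[0,\infty)}|X_0]$, where $x_t$ is given the drift $\zeta$. Then $\Psi_\zeta$ extends to an entire function of $\zeta$, with values in $e^{\epsilon|x|}\mathcal H$ for any $\epsilon>|\Re\zeta|$. For $P>0$, let
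\[
\vartheta(P)=\Im\ln\big[\Gamma(1+2ibP)\Gamma(1+2iP/b)\big]-\frac Pb\ln\big(\pi\gamma(b^2)\big),\qquad\Xi_P=ie^{-i\vartheta(P)}\Psi_{2iP}.
\]
Then $\Xi_P-s_P$ is square integrable on $x<0$, where $s_P(x)=2\sin(\vartheta(P)-2Px)$.

\smallskip
\noindent(III) The DOZZ theorem \cite{KRV}, in cylinder coordinates. Let $\zeta_1,\zeta_2<0$ with $2a+\zeta_1+\zeta_2>0$, and give the two halves of $x_t$ the drifts $\zeta_1,\zeta_2$. Then $\int\dd x\,e^{(2a+\zeta_1+\zeta_2)x}\,\E_x^a[e^{-M_+[\R]}]$ is one half of the DOZZ constant with charges $\frac{q+\zeta_1}2$, $a$, $\frac{q+\zeta_2}2$ and $\mu=1$.

\smallskip
The Markov property and analytic continuation give $T_+\Psi_\zeta=e^{\zeta^2/2}\Psi_\zeta$. By \eqref{mass}, $\Theta_r(P)=\vartheta(P)+2PL$.

Let $\mathsf g$ be the standard Gaussian density and $x^+=\max(x,0)$. For every $j\ge0$,
\begin{equation}\label{smooth}
\|(T_0|f|)(x)\|_8\le\int\mathsf g(x-x')\|f(x')\|_2\,\dd x',\qquad\|(T_+f)(x)\|_4\le C_je^{-jx^+}\,\E_x\big[|f(X_1)|^8\big]^{1/8}.
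\end{equation}
The first bound is Nelson's hypercontractivity, as $1+e^2>8$. The second follows from H\"older's inequality and the negative moments of $M_+$.

\begin{lemma}\label{LemLiou}
Uniformly for small $P>0$,
\begin{equation}\label{Xibounds}
\|\Xi_P(x)-s_P(x)\|_2\le Ce^{bx/4},\qquad\|\Xi_P(x)\|_4\le C_je^{-jx^+}.
\end{equation}
Moreover,
\begin{equation}\label{Xiexact}
e^{4P^2}\mathcal V_+(\Xi_P,\Xi_P)=\tfrac12\mu^{a/b}\mathcal C(a,P),\qquad\|\mathbf 1_{x>-L}\,\Xi_{P_r}\|^2=\Theta_r'(P_r)+O(e^{-cL}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The bounds.} By (II) and \eqref{smooth}, $\|\Xi_P(x)\|_8\le Ce^{b|x|/4}$. Also $\E_x[(1-e^{-M_+})^4]\le\min(1,Ce^{2bx})$. So the function
\[
g=(1-e^{2P^2}T_0)\Xi_P=e^{2P^2}(T_+-T_0)\Xi_P
\]
satisfies $\|g(x)\|_2\le Ce^{bx/4}$. Write $f=f^\circ+f^\perp$, where $f^\circ(x)$ is the mean over $\phi_0$. The operator $T_0$ is convolution by $\mathsf g$ in $x$, times an operator in $\phi_0$ that has norm $e^{-1}$ on functions of zero mean. A Neumann series thus gives $\|\Xi_P^\perp(x)\|_2\le Ce^{bx/4}$.

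The mean solves $\Xi_P^\circ-e^{2P^2}\mathsf g*\Xi_P^\circ=g^\circ$. On the line $\Im\nu=-b/4$, the inverse of the symbol $1-e^{2P^2-\nu^2/2}$ is $1$ plus a Schwartz function, uniformly in $P$. The equation therefore has a solution that is uniformly $O(e^{bx/4})$. Its difference with $\Xi_P^\circ$ solves the homogeneous equation and is $O(e^{b|x|/4})$. This difference is a combination of $e^{\pm2iPx}$, because $\pm2P$ are the only zeros of the symbol in $|\Im\nu|\le1$ \cite[Theorem 146]{Tit}. By (II) it equals $s_P$. This proves the first bound. The second follows from it by \eqref{smooth}.

\emph{The matrix element.} Under $\E_x^a$, the law of $\phi_{\pm1}$ has a density with moments of all orders relative to the stationary law, since $\mathsf G(1,\cdot)$ is smooth. By H\"older's inequality,
\begin{equation}\label{Vbound}
|\mathcal V(f,g)|+|\mathcal V_+(f,g)|\le C\,\mathsf N(f)\,\mathsf N(g),\qquad\mathsf N(f)^2=\int e^{2ax}\|f(x)\|_3^2\,\dd x .
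\end{equation}
By \eqref{smooth}, $\Psi_\zeta=e^{-\zeta^2}T_+^2\Psi_\zeta$ is holomorphic near $\zeta=0$ for the norm $\mathsf N$. So
\[
e^{-(\zeta_1^2+\zeta_2^2)/2}\,\mathcal V_+(\overline{\Psi_{\zeta_1}},\Psi_{\zeta_2})
\]
is holomorphic near $(0,0)$. For small negative $\zeta_1,\zeta_2$ it equals the integral in (III). This follows from Girsanov's theorem for $x_t$ and the Markov property at $t=\pm1$; the shift $2a\mathsf G$ is harmonic and decaying for $|t|>1$, so it does not change the dynamics there. Continuation to $\zeta_2=-\zeta_1=2iP$ gives the first identity in \eqref{Xiexact}.

\emph{The norm.} Let $\chi=\mathbf 1_{x>-L}$ and $P_1\ne P_2$. By the symmetry of $T_+$,
\[
\big(e^{-2P_1^2}-e^{-2P_2^2}\big)\langle\Xi_{P_1},\chi\Xi_{P_2}\rangle=\mathbb M\Big[\overline{\Xi_{P_1}(X_0)}\,\Xi_{P_2}(X_1)\,e^{-M_+}\big(\chi(x_1)-\chi(x_0)\big)\Big].
\]
Only paths that cross $-L$ contribute. By \eqref{Xibounds} we may therefore replace $\Xi_{P_i}$ by $s_{P_i}$, and $e^{-M_+}$ by $1$, at a cost $O(e^{-cL})$. The resulting expression is a trigonometric polynomial in $L$ without constant term. Its derivative is $(e^{-2P_1^2}-e^{-2P_2^2})(s_{P_1}s_{P_2})(-L)$. With $\Theta_i=\Theta_r(P_i)$, we obtain
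\[
\langle\Xi_{P_1},\chi\Xi_{P_2}\rangle=\frac{\sin(\Theta_1-\Theta_2)}{P_1-P_2}-\frac{\sin(\Theta_1+\Theta_2)}{P_1+P_2}+O\Big(\frac{e^{-cL}}{|P_1^2-P_2^2|}\Big).
\]
Take $P_1=P_r$, so that $\Theta_1=\pi/2$, and $P_2=P_1+e^{-cL/2}$. By (II), $\|\chi\,\partial_P\Xi_P\|\le C_\epsilon e^{\epsilon L}$ for every $\epsilon>0$, the region $x>0$ being controlled by \eqref{smooth}. The second identity follows.
\end{proof}

\subsection{The ground state}

Let $P=P_r$, and define
\[
\psi_>(x,\phi)=\Xi_P(x-L,\phi),\qquad\psi_<(x,\phi)=\psi_>(-x,-\phi),\qquad\wt\psi=\mathbf 1_{x>0}\psi_>+\mathbf 1_{x<0}\psi_< .
\]
By \eqref{Xiexact}, $\|\wt\psi\|^2=2\Theta_r'(P)+O(e^{-cL})\asymp L$.

\begin{prop}\label{PropGS}
One has $\tau_0=e^{-2P^2}+O(e^{-cL})$. There is an eigenvector $\psi$ for $\tau_0$ with $\|\psi-\wt\psi\|=O(e^{-cL})$.
\end{prop}

\begin{proof}
Since $\Theta_r(P)=\pi/2$, the function $s_P(x-L)=2\cos2Px$ is even. Thus \eqref{Xibounds} gives $\|(\psi_>-\psi_<)(x)\|_2\le Ce^{b(|x|-L)/4}$. Let $T_>$ be the translate of $T_+$ by $L$. On $x>0$,
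\[
(T-e^{-2P^2})\wt\psi=T\big[\mathbf 1_{x<0}(\psi_<-\psi_>)\big]+(T-T_>)\psi_> .
\]
The first term has norm $O(e^{-cL})$ there, by the Gaussian decay of $\mathsf g$. For the second, H\"older's inequality gives
\[
\|(T-T_>)\psi_>(x)\|_2\le C\,\E_x\big[e^{-2bL}M_-\big]^{1/4}\le Ce^{-b(x+L)/2}.
\]
The region $x<0$ is symmetric. Hence $\|(T-e^{-2P^2})\wt\psi\|=O(e^{-cL})$. As $1-e^{-2P^2}\sim\pi^2/8L^2$, the proposition follows from the spectral theorem once we show that
\begin{equation}\label{gap}
\liminf_{L\to\infty}L^2(1-\tau_1)\ge\pi^2/4 .
\end{equation}

For real $f$, write $f_t=f(X_t)$. Then
\[
\langle f,(1-T)f\rangle=\tfrac12\mathbb M\big[(f_0-f_1)^2\mathsf w\big]+\tfrac12\mathbb M\big[(f_0^2+f_1^2)(1-\mathsf w)\big]\ \ge\ \tfrac12\langle f,(1-T_0)f\rangle .
\]
Suppose that $L^2(1-\tau_1)\le K$ along a sequence. Let $f$ be a real unit vector in the span of the first two eigenvectors. The last inequality gives $\|f^\perp\|^2=O(L^{-2})$ and
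\[
\int(1-e^{-\nu^2/2})\,|\widehat{f^\circ}(\nu)|^2\,\frac{\dd\nu}{2\pi}\le\frac{2K}{L^2}.
\]
For $\pm x_0\ge L$, the quantity $\E[1-\mathsf w|X_0]$ is bounded below by a positive function of $\phi_0$ that does not depend on $L$ or $x_0$. The term $\mathbb M[f_0^2(1-\mathsf w)]$ therefore gives $\int_{|x|>L}(f^\circ)^2=O(L^{-2})$.

The functions $\sqrt Lf^\circ(L\,\cdot)$ are thus tight in space and in frequency, hence precompact in $L^2(\R)$. In the limit we obtain a two-dimensional subspace of $H_0^1(-1,1)$ on which $\frac12\int|g'|^2\le2K\int|g|^2$, by Fatou's lemma. The second Dirichlet eigenvalue of $-\frac12\partial^2$ is $\pi^2/2$, so $K\ge\pi^2/4$. This proves \eqref{gap}.
\end{proof}

\subsection{Proof of Theorem \ref{Th2} and Corollary \ref{Cor}}

Since $|\psi|\le CT_>|\psi|$, \eqref{smooth} gives $\|\psi(x)\|_4\le C_j\sqrt L\,e^{-j(x-L)^+}$. The same bound holds for $\wt\psi$. We combine it with Proposition \ref{PropGS} through the inequality $\|f\|_3\le\|f\|_2^{1/3}\|f\|_4^{2/3}$. Together with \eqref{Xibounds}, this yields
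\[
\mathsf N(\psi-\wt\psi)=O(e^{(a-c)L}),\qquad\mathsf N(\wt\psi-\psi_>)=O(1),\qquad\mathsf N(\psi_>)=O(e^{aL}).
\]
By \eqref{Vbound}, $\mathcal V(\psi,\psi)=\mathcal V(\psi_>,\psi_>)+O(e^{(2a-c)L})$.

Next, $\mathsf G\ge-\ln2$ implies $\E^a_x[e^{-2bL}M_-]\le Ce^{-2b(x+L)}$. By H\"older's inequality, removing $M_-$ from the weight changes $\mathcal V(\psi_>,\psi_>)$ by at most
\[
C_j\int e^{2ax-j(x-L)^+}\min\big(1,e^{-2b(x+L)/3}\big)\dd x=O(e^{(2a-c)L}).
\]
After this removal, a translation by $L$ turns the form into $e^{2aL}\mathcal V_+(\Xi_P,\Xi_P)$. By \eqref{Xiexact} and Proposition \ref{PropGS},
\[
\frac{\mathcal V(\psi,\psi)}{\tau_0^2\|\psi\|^2}=e^{2aL}\ \frac{\frac12\mu^{a/b}\mathcal C(a,P)+O(e^{-cL})}{2\Theta_r'(P)+O(e^{-cL})}.
\]
Here $\mathcal C(a,P)\asymp L^{-2}$ and $e^{2aL}\mu^{a/b}=(2\pi/R)^{2aq}$. Inserting this in \eqref{onept} proves \eqref{PIasy}. Comparison with Theorem \ref{Th1} completes the proof of Theorem \ref{Th2}. \qed

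\medskip
For the corollary, note that $\Theta_r(P)=2qP(\ln\frac1r+C_0)+O(P^3)$ for a constant $C_0$. By Theorem \ref{Th1} and \eqref{Lint},
\[
F_r(a)=C_1\,r^{-2a(q-a)}\big(\ln\tfrac1r+C_0\big)^{-3}\big(1+O(\ln^{-2}r)\big),\qquad C_1>0 .
\]
Let $m$ be given by \eqref{mass}. Then
\[
\frac{F_{m'R}(a)}{F_{mR}(a)}=\Big(\frac m{m'}\Big)^{2a(q-a)}\Big(1+\frac{3\ln(m'/m)}{\ln(1/R)}+O(\ln^{-2}R)\Big).
\]
By Theorem \ref{Th2} and the hypothesis, this ratio equals $(\mathcal G_a/\mathcal G')(1+o(1/\ln R))$. Hence $m'=m$, and then $\mathcal G'=\mathcal G_a$. \qed

\section*{Conclusion}

The large-$N$ limit of the Lukyanov integral and the Sinh-Gordon one-point function have the same small volume expansion, up to a relative error that is a power of $R$. The two computations are independent. On one side, the DOZZ constant, the mass formula and the constant $\mathcal G_a$ come out of the TBA equation through an ordinary differential equation. On the other, the DOZZ constant comes from Gaussian multiplicative chaos.

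The power corrections in $R$ are not compared here, so \eqref{conj} at fixed $R$ is not established. For irrational $b^2$, it would suffice to show that $\langle e^{a\varphi}\rangle_R/\mathcal G_a$ has a continuous $q$-periodic extension that obeys the shift relation of Lemma \ref{LemShift}. Section \ref{SecODE} suggests looking for the required solution of \eqref{LWr} as the first variation of a Baxter operator under the insertion of an exponential field.

\end{document}
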